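\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\tr}{\operatorname{tr}}

\title{Categorical Donaldson--Thomas theory\\ and cluster transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We lift Nagao's transformation formula for non-commutative Donaldson--Thomas invariants to categories of matrix factorizations. The potential may be any formal power series, and any composition of mutations is allowed. The same argument for finite potentials gives one identity from which both the weighted and the unweighted numerical formulas follow.
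\end{abstract}

\tableofcontents

\section*{Introduction}
Let $(Q,W)$ be a quiver with a potential (QP) with vertex set $I$ and Jacobi algebra $J$. Its non-commutative Donaldson--Thomas (ncDT) invariants are the Euler characteristics, weighted or not, of the schemes $\mathrm{Hilb}_J(i;v)$ of quotients of the indecomposable projective modules. They define an automorphism $\DT_J$ of a formal torus.

A sequence of mutations $\kk=(k_1,\dots,k_l)$ gives a second algebra $J_\kk$. Nagao \cite{N} showed that $\operatorname{mod}J_\kk$ is the tilt of $\operatorname{mod}J$ at a torsion pair $(\T_\kk,\F_\kk)$. Extending an observation in \cite{KS1}, he deduced
\begin{equation}\label{eq_main}
\Ad_{\T_\kk}^{-1}\circ\DT_J=\DT_{J_\kk}\circ\Ad_{\T_\kk[-1]}^{-1},
\end{equation}
where the two maps $\Ad$ come from cluster transformations. Both sides count the objects of the common part $\F_\kk$. He assumes that the potentials stay finite under the mutations.

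The weighted formula was extended to analytic potentials by Hua and Keller \cite{HK}. Mou \cite{Mo} described the mutation of stability scattering diagrams. Refinements by Hodge structures on vanishing cohomology are developed in \cite{KS2,E1,Da}.

A finer invariant is the $\Z/2$-graded dg category of matrix factorizations of $\tr W$, whose periodic cyclic homology is the vanishing cohomology \cite{E2}. Toda \cite{T1} obtained a wall-crossing formula for these categories in the case of the conifold. We prove the transformation formula at this level for general QPs.

\subsection*{Transformation formula of DT categories}
We assume that $Q$ and the quivers obtained along $\kk$ have no loops or oriented $2$-cycles. We impose no finiteness or convergence condition on $W$, and $J$ is the complete Jacobi algebra. Dimension vectors for $J$ and $J_\kk$ are regarded as elements of one lattice $L$, as in \cite{N}.

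Let $\mathsf H_J(v)$ be the category of matrix factorizations on the stack of representations of $Q$ of class $v$. The subcategories $\T_\kk,\F_\kk\subset\operatorname{mod}J$ give categories $\mathsf T(v)$ and $\mathsf F(v)$, defined on open substacks. Likewise $\F_\kk,\T_\kk[-1]\subset\operatorname{mod}J_\kk$ give categories $\mathsf F'(v)$ and $\mathsf T'(v)$, defined using the mutated QP. A subscript $n$ denotes the direct summand on which scalar automorphisms act with weight $n$. See \S\ref{sec_statements} for the definitions.

\begin{thm}\label{thm_A}
For every $\kk$ and $v$ there is an equivalence $\mathsf F(v)\simeq\mathsf F'(v)$. There are semiorthogonal decompositions
\[
\mathsf H_J(v)=\bigl\langle \mathsf T(u)_n\otimes\mathsf F(v-u)\bigr\rangle_{u\in L,\,n\in\Z},\qquad
\mathsf H_{J_\kk}(v)=\bigl\langle \mathsf F(v-u)\otimes\mathsf T'(u)_n\bigr\rangle_{u\in L,\,n\in\Z}.
\]
\end{thm}

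The main point is the equivalence. The category $\F_\kk$ need not lie in the intermediate module categories, so its moduli stack cannot be followed from one mutation to the next. We follow its frame bundle instead, which is an open subset of a moduli space of stable framed representations.

Let $\mathsf{DT}_J(i;v)$ be the category of matrix factorizations attached to $\mathrm{Hilb}_J(i;v)$, and let $Q(i,j)$ be the number of arrows from $i$ to $j$.

\begin{thm}\label{thm_B}
Let $\kk=(k)$ and $i\ne k$, and put $r=\sum_j(Q(j,k)-Q(k,j))v_j$. If $r\ge0$, there is a semiorthogonal decomposition
\[
\mathsf{DT}_J(i;v)=\Bigl\langle \tbinom rn\text{ copies of }\mathsf{DT}_{J_\kk}(i;v-ne_k)\Bigr\rangle_{0\le n\le r}.
\]
If $r\le0$, the same holds with $J$ and $J_\kk$ exchanged and $r$ replaced by $-r$.
\end{thm}

Let $\K$ be the Grothendieck ring of categories of matrix factorizations, whose relations are given by semiorthogonal decompositions (\S\ref{subsec_K}). Using the classes $[\mathsf{DT}_J(i;v)]$ as coefficients, we get an automorphism $\DT_J$ of the formal torus over $\K$.

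\begin{thm}[$=$ Theorem \ref{thm_trans}]\label{thm_C}
For every $\kk$, the identity \eqref{eq_main} holds over $\K$, with the same maps $\Ad$ as in the unweighted numerical formula.
\end{thm}

\subsection*{Application to numerical invariants}
Theorems \ref{thm_B} and \ref{thm_C} also hold for non-complete Jacobi algebras under the hypothesis of \cite{N}. In that setting, the superdimension of periodic cyclic homology gives the weighted case of \cite[Theorem 0.1]{N}. The supertrace of the monodromy gives the unweighted case.

\subsection*{Contents}
Notation is fixed in \S\ref{sec_prelim}, and the facts needed about matrix factorizations are collected in \S\ref{sec_MF}. The categories and automorphisms are defined in \S\ref{sec_statements}. One mutation of a framed QP is treated in \S\ref{sec_one}, which contains the proof of Theorem \ref{thm_B}. The other two theorems are proved in \S\ref{sec_proof}, and the numerical formulas are derived in \S\ref{sec_num}.

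\subsection*{Comments}
\noindent(1) The step for one mutation combines two known ideas. One is to dualize a Grassmannian and treat the new arrows as Lagrange multipliers. This is Seiberg duality; see \cite[\S5.7]{KS2} and \cite{BPZ}, and \cite{Ne} for a related use of Kn\"orrer periodicity. The other is the decomposition for Grassmannian flips due to Toda and Jiang \cite{T1,T2,J}, which builds on \cite{DS}. Decompositions from Harder--Narasimhan strata appear in \cite{Pa}. The passage from varieties to $\K$ follows Lunts and Schn\"urer \cite{LS}.

\smallskip\noindent(2) We do not compare $\mathsf T$ with $\mathsf T'$. Efimov conjectured that the categories attached to cluster monomials have full strong exceptional collections \cite[Conjecture 7.2]{E1}. We do not settle this conjecture.

\section{Preliminary}\label{sec_prelim}
\subsection{QP mutation}
We work over $\C$. Representations have linear maps along the arrows, and $\operatorname{mod}J$ consists of the finite-dimensional nilpotent representations satisfying the Jacobi relations.

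Let $k$ be a vertex which lies on no loop or $2$-cycle. We write $\alpha$ for arrows ending at $k$ and $\beta$ for arrows starting at $k$. Let $Q^\circ$ be the quiver obtained by deleting $k$ and adding an arrow $[\beta\alpha]$ for each such pair. Then $W$ can be read as a potential $[W]$ on $Q^\circ$. Adding $k$ and the reversed arrows $\alpha^*,\beta^*$ to $Q^\circ$ gives $Q^\pre$, with potential
\[
W^\pre=[W]+\sum[\beta\alpha]\alpha^*\beta^*.
\]
This QP is right equivalent to the sum of a reduced QP $\mu_k(Q,W)$ and a trivial one, whose potential is $\sum a_nb_n$ \cite{DWZ1}. We write $(Q_\kk,W_\kk)$ for the result of mutating along $\kk$.

\subsection{Moduli spaces}
Let $R(v)$ be the space of representations of dimension vector $v$. Put $G_v=\prod\mathrm{GL}(v_i)$ and $S_v=R(v)/\!/G_v$. The nilpotent representations form the fibre over the origin $0\in S_v$. The series $\tr W$ converges in $\widehat{\mathcal O}_{S_v,0}$, and its nilpotent critical points are the objects of $\operatorname{mod}J$.

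A \emph{framed QP} is a QP on the vertex set $I\sqcup\{\infty\}$. We consider only representations with $V_\infty=\C$. Given $\theta\in\mathbb R^I$ and $v$, put $\theta_\infty=-\theta(v)$. A representation is \emph{$\theta$-stable} if $\theta$ is negative on its proper non-zero subrepresentations. Such representations have a smooth quasi-projective moduli space $X^\theta(v)$, which is projective over the affine quotient for generic $\theta$. If $\theta_i<0$ for all $i\in I$, stability means that $V_\infty$ generates the representation. We then say that it is \emph{cyclic}.

\subsection{Tilting}\label{subsec_tilt}
Put $L=\Z^I$, with basis $(e_i)$ and skew form $B(e_i,e_j)=Q(i,j)-Q(j,i)$. The Keller--Yang equivalences \cite{KY} realize mutation at $k$ as a tilt in two ways. The simple module $s_k$ is replaced by $s_k[-1]$ (sign $+$) or by $s_k[1]$ (sign $-$). The classes of the new simple modules are
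\begin{equation}\label{eq_basis}
e_k'=-e_k,\qquad
e_j'=\begin{cases}e_j+Q(k,j)e_k&(\text{sign }+),\\ e_j+Q(j,k)e_k&(\text{sign }-).\end{cases}
\end{equation}

Put $\A=\operatorname{mod}J$. By \cite[Theorem 3.4]{N}, there are signs $\varepsilon_1,\dots,\varepsilon_l$ such that the heart after $s$ steps has a torsion pair $(\F_s,\T_s[-1])$, where $(\T_s,\F_s)$ is a torsion pair of $\A$. The argument uses only simple tilts, and it applies to formal potentials; see \cite{E1}.

Let $C_s\subset L$ be the monoid generated by the classes of the simple objects after $s$ steps. The simple object tilted at step $s$ has class $\varepsilon_sc_s$ with $c_s\in C_0$. For $s=l$ we use the subscript $\kk$.

Call a linear form $\theta\colon L\to\mathbb R$ \emph{generic} if it is injective. It then defines a torsion pair $(\T^\theta,\F^\theta)$ on all finite-dimensional representations of a quiver. An object lies in $\T^\theta$ if $\theta$ is positive on its non-zero quotients, and in $\F^\theta$ if $\theta$ is negative on its non-zero subobjects. Both conditions are open. We have:
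\begin{itemize}
\item if $\theta<0$ on $C_\kk\setminus0$, the pair for $(Q,\theta)$ restricts to $(\T_\kk,\F_\kk)$ on $\operatorname{mod}J$;
\item if $\eta>0$ on $C_0\setminus0$, the pair for $(Q_\kk,\eta)$ restricts to $(\F_\kk,\T_\kk[-1])$ on $\operatorname{mod}J_\kk$.
\end{itemize}

\section{Review: Matrix factorizations}\label{sec_MF}
\subsection{Basic properties}
Let $X$ be a separated regular noetherian $\C$-scheme of finite dimension. Let $w$ be a function on $X$ and $Z\subset w^{-1}(0)$ a closed subset. We denote by $\MF_Z(X,w)$ the idempotent completion of the $\Z/2$-graded dg category of matrix factorizations supported on $Z$. Tensor products are also idempotent completed. We use the following facts.

\begin{itemize}
\item[(M1)] Regard $\mathrm{Perf}_Z(X)$ as a $\C[t]$-linear category, with $t=w$. Then $\MF_Z(X,w)$ is obtained from $\mathrm{Fun}_{\C[t]}(\mathrm{Perf}\,\C,\mathrm{Perf}_Z(X))$ by inverting the natural operator of degree two \cite{Pr}. Hence a $\C[t]$-linear semiorthogonal decomposition of $\mathrm{Perf}_Z(X)$ induces one of $\MF_Z(X,w)$. Also, $\MF_Z(X,w)$ depends only on the formal neighbourhood of $Z$.

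\item[(M2)] The category does not change if $Z$ is replaced by $Z\cap\Crit(w)$. For closed $Z'\subset Z$, its quotient by $\MF_{Z'}(X,w)$ is $\MF_{Z\setminus Z'}(X\setminus Z',w)$, up to direct summands \cite{O2,Pr}.

\item[(M3)] (Kn\"orrer periodicity \cite{O1,Hi}.) Let $s$ be a section of a vector bundle $\mathcal E$ whose zero scheme $Y$ is regular of codimension $\operatorname{rk}\mathcal E$. On the total space $\pi\colon\mathcal E^\vee\to X$ put $\tilde w(x,p)=w(x)+\langle p,s(x)\rangle$. Then $\pi$ identifies $\Crit(\tilde w)$ with $\Crit(w|_Y)$. Pulling back to $\pi^{-1}Y$ and pushing forward gives
\[
\MF_{Z\cap Y}(Y,w)\simeq\MF_{\pi^{-1}Z}(\mathcal E^\vee,\tilde w).
\]
\end{itemize}

Our schemes arise as follows. Let $Y$ be a smooth variety over a pointed affine variety $(S,0)$, and let $w$ lie in the maximal ideal of $\widehat{\mathcal O}_{S,0}$. The scheme $\widehat Y=Y\times_S\operatorname{Spec}\widehat{\mathcal O}_{S,0}$ is regular. With $Y_0$ the fibre over $0$, we put
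\[
\MF(Y,w):=\MF_{Y_0}(\widehat Y,w).
\]
For a space of representations we take $S$ to be the affine quotient and $w=\tr W$, and we omit $w$ from the notation.

The Thom--Sebastiani theorem of \cite{Pr} remains true for such formal functions.

\begin{lem}\label{lem_TS}
$\MF(Y,w)\otimes\MF(Y',w')\simeq\MF(Y\times Y',w+w')$.
\end{lem}
\begin{proof}
Each category is split-generated by the coherent sheaves on the reduced central fibre. External products split-generate the bounded derived category of a product of finite type $\C$-schemes. So it suffices to compare morphisms between external products of such sheaves, and by \v Cech descent we may do so on affine open sets.

There a sheaf is represented by a finite projective resolution with higher homotopies for $w$. The complex of morphisms from it therefore has a finite filtration whose associated graded is the $\Z/2$-folding of $\mathrm{RHom}_Y$. The claim follows from the ordinary K\"unneth formula.
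\end{proof}

We also use these statements for quotient stacks by reductive groups. The equivariant morphisms are the invariants of the ordinary ones. On ind-completions, the forgetful functor is conservative and its image generates. Hence an equivariant functor which is an equivalence without the group is also an equivalence with it.

\subsection{Grothendieck ring}\label{subsec_K}
Let $\K$ be the abelian group generated by the Morita classes of the categories $\MF(Y,w)$ with $Y$ proper over $S$. We impose $[\mathsf C]=\sum[\mathsf C_n]$ whenever $\mathsf C=\langle\mathsf C_1,\dots,\mathsf C_m\rangle$ and all terms are of this form. By Lemma \ref{lem_TS}, $\K$ is a commutative ring. The next lemma shows that it is non-zero.

\begin{lem}
The periodic cyclic homology of $\MF(Y,w)$ is finite-dimensional. Its superdimension is thus an additive map $\K\to\Z$ which sends $1$ to $1$.
\end{lem}
\begin{proof}
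For a regular function $w$ on $Y$, this follows from \cite[Theorem 1.1]{E2} and the localization in (M2). In general we may assume $w\neq0$. By Hironaka's theorem on $\widehat Y$, the blow-up formula and (M1), we may pass to a regular scheme on which $w=0$ has simple normal crossings.

Stratify the central fibre by sufficiently small smooth affine varieties $D$, each inside one stratum of this divisor. The formal neighbourhood of $D$ has ring $\mathcal O(D)[[t_1,\dots,t_c]]$, and $w=u\,t^a$ for a unit $u$ and some $a\ne0$. After multiplying one coordinate by a root of $u/(u|_D)$, we may assume $u\in\mathcal O(D)^\times$. Now $w$ is regular on $D\times\mathbb A^c$. We conclude by (M1) and localization.
\end{proof}

The direct sum maps $S_v\times S_{v'}\to S_{v+v'}$ are finite \cite{MR}. They make $\bigoplus_vK_0(\mathrm{Var}/S_v)$ a ring.

\begin{lem}\label{lem_int}
There is a ring homomorphism
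\[
\bigoplus_vK_0(\mathrm{Var}/S_v)\longrightarrow\K[y_i:i\in I]
\]
which sends a smooth variety $Y$ proper over $S_v$ to $[\MF(Y,\tr W)]\,y^v$. It sends the class $\mathbb L$ of the affine line to $1$.
\end{lem}
\begin{proof}
By \cite[Theorem 5.1]{Bi}, these varieties generate $K_0(\mathrm{Var}/S_v)$, subject to the blow-up relations. The decompositions for blow-ups and projective bundles are linear over $S_v$, so (M1) gives these relations in $\K$. It also gives $[\MF(\mathbb P^1\times Y)]=2[\MF(Y)]$. Since $\tr W$ is additive on direct sums, multiplicativity follows from Lemma \ref{lem_TS}.
\end{proof}

\section{Statements}\label{sec_statements}
\subsection{DT categories}
We put $\mathsf H_J(v)=\MF([R(v)/G_v])$. Choose $\theta$ and $\eta$ as in \S\ref{subsec_tilt}. The categories $\mathsf T(v)$ and $\mathsf F(v)$ are those of the open substacks $\T^\theta$ and $\F^\theta$ for $(Q,W)$. The categories $\mathsf F'(v)$ and $\mathsf T'(v)$ are those of $\T^\eta$ and $\F^\eta$ for $(Q_\kk,W_\kk)$. By (M2), they do not depend on these choices.

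For $\lambda\in\Z_{\ge0}^I$, add $\lambda_i$ arrows $\infty\to i$ to $Q$ and keep the potential. Let $H(\lambda;v)$ be the moduli space of cyclic representations, which is projective over $S_v$. For a single arrow $\infty\to i$ we write $H(i;v)$. The nilpotent critical points on it form $\mathrm{Hilb}_J(i;v)$. We put
\[
\mathsf{DT}_J(i;v)=\MF(H(i;v)),\qquad Z_i=\sum_v[\mathsf{DT}_J(i;v)]\,y^v.
\]

\subsection{Torus automorphisms}
Let $M=\Hom(L,\Z)$. We use commuting monomials $x^m$ for $m\in M$ and $y^v$ for $v\in L$. The variables $y_i$ and $x_i$ correspond to $(e_i)$ and its dual basis.

Let $C\subset L$ be a monoid contained in the monoid generated by some basis. Let $\GG(C)$ be the group of automorphisms $g$ of the torus over $\K$, completed along $C$, such that:
\begin{itemize}
\item $g(x^m)/x^m$ lies in $\K[[C]]$ and has constant term $1$;
\item $g$ fixes $y^vx^{-B(v,\cdot)}$ for all $v$.
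\end{itemize}
The element $g$ is determined by the series $g(x^m)/x^m$ for $m$ in any basis of $M$. Identifying elements with the same series, we have $\GG(C)\cap\GG(C')=\GG(C\cap C')$.

Define $\DT_J\in\GG(C_0)$ by $\DT_J(x_i)=x_iZ_i$, so that $\DT_J(y_i)=y_i\prod_jZ_j^{B(e_i,e_j)}$. Define $\DT_{J_\kk}\in\GG(C_\kk)$ in the same way, using the mutated basis. Put
\[
E_c(x^m)=x^m(1+y^c)^{\langle m,c\rangle},
\]
\[
\Ad_{\T_s}=E_{c_1}^{\varepsilon_1}\cdots E_{c_s}^{\varepsilon_s}\in\GG(C_0),\qquad
\Ad_{\T_s[-1]}=E_{-c_1}^{\varepsilon_1}\cdots E_{-c_s}^{\varepsilon_s}\in\GG(-C_0).
\]
These are the maps of \cite[\S7.3]{N}. They have integer coefficients and depend only on $Q$ and $\kk$.

By the Caldero--Chapoton formula \cite{DWZ2,Pl,N}, $\Ad_{\T_s[-1]}$ multiplies the $i$-th $x$-variable of stage $s$ by $\sum_ve(\mathrm{Gr}_v)y^{-v}$. Here $\mathrm{Gr}_v$ parametrizes the quotients of class $v$ of a certain module in $\T_s$. These quotients lie in $\T_s$, so
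\begin{equation}\label{eq_support}
\Ad_{\T_s[-1]}\in\GG(-C_0\cap C_s).
\end{equation}

\begin{thm}\label{thm_trans}
The elements
\[
\Ad_{\T_\kk}^{-1}\circ\DT_J\in\GG(C_0)\quad\text{and}\quad
\DT_{J_\kk}\circ\Ad_{\T_\kk[-1]}^{-1}\in\GG(C_\kk)
\]
both lie in $\GG(C_0\cap C_\kk)$, and they are equal.
\end{thm}

\section{One mutation}\label{sec_one}
In this section $(Q,W)$ is a framed QP, and $k\in I$ lies on no loop or $2$-cycle. For a representation $V$ we collect the arrows at $k$ into two maps
\[
V_{\rm in}=\bigoplus_{\alpha\colon j\to k}V_j\xrightarrow{\ \alpha\ }V_k\xrightarrow{\ \beta\ }
V_{\rm out}=\bigoplus_{\beta\colon k\to j}V_j .
\]
Here $j=\infty$ is allowed. We put $a=\dim V_{\rm in}$ and $b=\dim V_{\rm out}$. For a representation of $Q^\circ$, the arrows $[\beta\alpha]$ form a map $\gamma\colon V_{\rm in}\to V_{\rm out}$.

\subsection{Equivalence}
\begin{lem}\label{lem_red}
The category $\MF(X^\theta(v))$ is unchanged by a right equivalence and by the removal of a trivial summand.
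\end{lem}
\begin{proof}
The modules of covariants of the representation space are finitely generated graded modules over the ring of invariants. After completing that ring, a formal sum of paths therefore equals a finite combination of paths with invariant coefficients. Thus a right equivalence induces an equivariant isomorphism of the completed representation spaces. It matches the potentials, and both it and its inverse preserve subrepresentations. This proves the first claim.

At a critical point, the arrows $a_n,b_n$ of a trivial summand vanish. By (M2), we may restrict to the open set where the remaining arrows form a stable representation. This is the total space of a bundle $\mathcal E\oplus\mathcal E^\vee$, and $\sum\tr a_nb_n$ is the pairing. Apply (M3) to the tautological section on the total space of $\mathcal E$.
\end{proof}

\begin{prop}\label{prop_dual}
Assume $\theta_k\ne0$. Express $\theta$ and the class $e_\infty+v$ in the basis \eqref{eq_basis} for the framed quiver, taken with the sign of $\theta_k$. Let $X'$ be the corresponding moduli space for $(Q^\pre,W^\pre)$ or for $\mu_k(Q,W)$. Then
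\[
\MF(X^\theta(v))\simeq\MF(X').
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem_red} it suffices to treat $Q^\pre$. After dualizing representations if necessary, we may assume $\theta_k>0$. Then $v_k'=b-v_k$ and $\theta(e_k')<0$. Let $Q''$ be $Q^\pre$ without the arrows $\alpha^*$, and let $X''$ be its moduli space of stable representations.

\smallskip\noindent\emph{Step 1: $X^\theta(v)$ is a zero locus in $X''$.}
Stability forces $\beta$ to be injective on $X^\theta(v)$ and $\beta^*\colon V_{\rm out}\to V'_k$ to be surjective on $X''$. Putting $V_k=\ker\beta^*$ identifies the following two kinds of objects:
\begin{itemize}
\item representations of $Q$ with $\beta$ injective;
\item representations of $Q''$ with $\beta^*$ surjective and $\beta^*\gamma=0$.
\end{itemize}

Let $U$ be a subrepresentation of the underlying representation of $Q^\circ$. Among its extensions to a subrepresentation for $Q$, the one with largest $\theta$ has $U_k=V_k\cap U_{\rm out}$. For $Q''$, the one with largest $\theta$ has $U'_k=\beta^*(U_{\rm out})$. By \eqref{eq_basis} these two have the same class, so the two notions of stability agree.

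Hence $X^\theta(v)$ is the zero scheme of the section $\beta^*\gamma$ of $\Hom(V_{\rm in},V'_k)$. The section is transverse to zero, since $\gamma$ is a free coordinate and $\beta^*$ is surjective.

\smallskip\noindent\emph{Step 2: the dual bundle contains the critical points of $X'$.}
The total space of $\Hom(V_k',V_{\rm in})$ over $X''$ is an open subset of $X'$, with fibre coordinate $\alpha^*$. On it, $\tr W^\pre$ is the function $\tilde w$ of (M3).

At a critical point of $X'$, the map $\beta^*$ is surjective by stability, and
\begin{equation}\label{eq_rel}
\alpha^*\beta^*=-\partial_\gamma[W].
\end{equation}
The right side is a sum of paths in $Q^\circ$. So each of the subrepresentations $(U,\beta^*U_{\rm out})$ in Step 1 is preserved by $\alpha^*$. Therefore the restriction to $Q''$ is stable.

\smallskip\noindent\emph{Step 3: supports.}
Since $k$ lies on no $2$-cycle, the right side of \eqref{eq_rel} has no constant term. Hence a critical point for $Q^\pre$ is nilpotent exactly when its restriction to $Q^\circ$ is nilpotent. The same is clearly true for $Q$. The proposition now follows from (M1)--(M3).
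\end{proof}

The proof also gives a homeomorphism between the nilpotent critical loci, and the equivalence restricts to neighbourhoods of corresponding open subsets. On modules, the homeomorphism replaces $V_k$ by $\operatorname{coker}\beta$, or by $\ker\alpha$ if $\theta_k<0$. This is the Keller--Yang functor with the sign of $\theta_k$ \cite{KY}.

Suppose that a reductive group acts on the spaces of arrows and fixes $W$. The splitting of the trivial summand can then be chosen equivariantly, by averaging at each step of the construction in \cite[\S4]{DWZ1}. All the equivalences above are then equivariant.

\subsection{Semiorthogonal decomposition}
Let $X^+(v)$ be the moduli space of cyclic representations. Let $X^-(v)=X^\theta(v)$, where $\theta_i=-1$ for $i\ne k$ and $\theta_k>0$ is small. This $\theta$ is negative on all $e'_i$ with $i\in I$. By Proposition \ref{prop_dual}, $\MF(X^-(v))$ is therefore the category of the cyclic moduli space for the mutated framed QP.

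\begin{prop}\label{prop_flip}
If $a\ge b$, then
\[
\MF(X^+(v))=\Bigl\langle\tbinom{a-b}n\text{ copies of }\MF(X^-(v-ne_k))\Bigr\rangle_{0\le n\le a-b}.
\]
If $a\le b$, the same holds with $(X^+,a)$ and $(X^-,b)$ exchanged.
\end{prop}
\begin{proof}
We use \cite[main theorem]{J}. Let $\mathcal E$ be a perfect complex of Tor-amplitude $[0,1]$ and rank $r\ge0$ on a $\mathbb Q$-scheme $Y$. Write $\mathrm{Gr}(\mathcal E;d)$ for the derived Grassmannian of its rank $d$ quotients. The theorem gives a $Y$-linear decomposition of $\mathrm{Perf}\,\mathrm{Gr}(\mathcal E;d)$ with $\binom rm$ copies of $\mathrm{Perf}\,\mathrm{Gr}(\mathcal E^\vee[1];d-m)$ for each $m$.

Let $Y$ be the cyclic moduli space for $Q^\circ$. A representation lies in $X^+$ exactly when its restriction to $Q^\circ$ is cyclic and $\alpha$ is surjective. For $X^-$ the second condition is that $\beta$ is injective. With $\mathcal E=[V_{\rm out}^\vee\xrightarrow{\gamma^\vee}V_{\rm in}^\vee]$, we get
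\[
X^+(v)=\mathrm{Gr}(\mathcal E;a-v_k),\qquad X^-(v)=\mathrm{Gr}(\mathcal E^\vee[1];b-v_k).
\]
There is no derived structure, because both spaces are empty or smooth of the expected dimension $\dim Y-ab+v_k(a+b-v_k)$.

The potential and the nilpotent locus are pulled back from $Y$. Apply Jiang's theorem with $m=a-b-n$, and then (M1). If $a\le b$, apply it to $\mathcal E^\vee[1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
The framing by one arrow $\infty\to i$ with $i\ne k$ is unchanged by the mutation, and $a-b=r$. So the theorem is a case of Proposition \ref{prop_flip}.
\end{proof}

\section{Proof}\label{sec_proof}
\subsection{Composition of mutations with a framing}\label{subsec_framing}
Fix a generic $\theta$ which is negative on $C_\kk\setminus0$. In this subsection the sign of each mutation is the sign of $\theta$ on the simple object to be tilted. These signs can differ from the $\varepsilon_s$, but they lead to the same basis of $L$ and the same torsion pair.

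To see this, apply \cite[Theorem 3.4]{N} to the opposite of $(Q_\kk,W_\kk)$ and the reversed sequence, and dualize. We get a chain of hearts from $\A_\kk\simeq\operatorname{mod}J_\kk$ back to $\A$. All of them lie in the extension closure of $\A_\kk$ and $\A_\kk[1]$. By \cite[Theorem 1.2]{NZ}, the resulting change of basis is inverse to that of \S\ref{subsec_tilt}.

A simple object of an intermediate heart has $\theta>0$ exactly when it lies in $\A_\kk[1]$. Hence this chain, read forwards, has the signs of $\theta$. Moreover $\A\cap\A_\kk[1]=\A\cap\T^\theta=\T_\kk$ and $\A\cap\A_\kk=\F_\kk$.

Now add $\lambda_i$ arrows $\infty\to i$ to $Q$. The group $G_\lambda=\prod\mathrm{GL}(\lambda_i)$ acts on them. We work in the $3$-Calabi--Yau category of the framed QP. The argument above applies to the subcategory generated by the $s_i$ with $i\in I$, where we regard $\A$ and $\A_\kk$ as lying. For $V\in\A$ we have
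\begin{equation}\label{eq_ext}
\Ext^1(s_\infty,V)=\bigoplus_iV_i^{\oplus\lambda_i},\qquad \Ext^n(s_\infty,V)=0\quad(n\ne1).
\end{equation}

\begin{lem}\label{lem_framing}
\begin{itemize}
\item[\textup{(1)}] No $2$-cycles appear in the framed quivers along $\kk$, and $s_\infty$ is the simple object at $\infty$ of the final heart.
\item[\textup{(2)}] Up to a $G_\lambda$-equivariant right equivalence, the final potential is $W_\kk+W_1$, where each cycle of $W_1$ passes through $\infty$ exactly once.
\end{itemize}
\end{lem}
\begin{proof}
(1) By induction on $l$, all the framed mutations are defined. The object $s_\infty$ is $\theta$-stable, so Proposition \ref{prop_dual} shows that it is a cyclic module in the final heart.

Its radical $U$ lies in $\A_\kk$, so $U$ has $\A$-cohomology in degrees $0$ and $1$ only. By \eqref{eq_ext} and Serre duality, $\Ext^n(V,s_\infty)=0$ for $V\in\A$ and $n\ne2$. Hence $\Hom(U,s_\infty)=0$, and so $U=0$.

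Every other simple object $s$ of the final heart lies in $\A$ or in $\A[-1]$. Thus one of $\Ext^1(s_\infty,s)$ and $\Ext^2(s_\infty,s)$ vanishes, which excludes $2$-cycles through $\infty$. There are no others, since deleting $\infty$ commutes with mutation.

(2) Grade paths by the number of their arrows ending at $\infty$, and write the potential as $W_\kk+W_1+W_2+\cdots$. The corner algebra at $\infty$ of the framed Jacobi algebra is $\C$ at the start. It is preserved by mutation \cite[Proposition 6.1]{DWZ1}. So every closed path at $\infty$ of degree one lies in the Jacobi ideal. Taking degree one parts, such a path lies in the closed ideal generated by
\[
\partial_aW_\kk\quad(a\text{ an arrow of }Q_\kk),\qquad \partial_fW_1\quad(f\text{ an arrow at }\infty).
\]

Let $n\ge2$ be minimal with $W_n\ne0$. Each cycle in $W_n$ is a product of $n$ closed paths of degree one. Hence, up to rotation of cycles,
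\[
W_n=\sum_a\xi_a\,\partial_aW_\kk+\sum_f\xi_f\,\partial_fW_1,
\]
with $\deg\xi_a=n$ and $\deg\xi_f=\deg f+n-1$. By averaging we may take $\xi$ to be equivariant. The substitution $a\mapsto a-\xi_a$, $f\mapsto f-\xi_f$ removes $W_n$, and its other effects have degree greater than $n$. The composite of these substitutions converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm_A}}
\subsubsection{The equivalence}
We may assume $v\in C_0$, since otherwise both sides are zero. Take $\lambda=v$, and write $G=G_\lambda$ for the group acting on the framing arrows. Let $X=X^\theta(v)$, and let $X'$ be the cyclic moduli space of class $v$ for the final framed QP.

By Proposition \ref{prop_dual} and Lemma \ref{lem_framing}(1), we have an equivalence
\begin{equation}\label{eq_chain}
\MF([X/G])\simeq\MF([X'/G]).
\end{equation}
It comes with an equivariant homeomorphism $h$ of the nilpotent critical loci, which preserves the underlying object of the derived category. We restrict \eqref{eq_chain} to suitable open subsets.

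Let $U\subset X$ be the locus where the framing maps $\C^{v_i}\to V_i$ are isomorphisms. Such a representation is $\theta$-stable exactly when $V\in\F^\theta$. So $\MF([U/G])=\mathsf F(v)$.

On the other side, the derivatives of $W_1$ with respect to the arrows ending at $\infty$ define a two-term complex
\[
K^0(V')=\bigoplus_{\infty\to j}V'_j\xrightarrow{\ d\ }K^1(V')=\bigoplus_{j\to\infty}V'_j
\]
on the completed stack of representations $V'$ of $Q_\kk$. For $V'\in\A_\kk$, the standard resolution of a simple module \cite{KY} gives $H^nK^\bullet(V')=\Ext^{n+1}(s_\infty,V')$. By \eqref{eq_ext}, $d$ is surjective on $\F_\kk$ and injective on $\T_\kk[-1]$.

Since $W_1$ is invariant, $K^\bullet=\bigoplus_i\Hom(\C^{v_i},K_i^\bullet)$. There are no $2$-cycles, so the signed multiplicities of the framing arrows of type $i$ obey matrix mutation independently of the other types. Applying \eqref{eq_ext} to the framing by one arrow $\infty\to i$, we find that $K_i^\bullet$ has rank $v_i$.

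The space $X'$ is the total space of $(K^1)^\vee$ over the space of pairs $(V',f)$, where $f\in K^0(V')$ generates $V'$. By Lemma \ref{lem_framing}(2), its potential is $\tr W_\kk+\langle p,df\rangle$, with $p$ the fibre coordinate.

At a nilpotent critical point we have $p=0$, because cycles through $\infty$ act by zero and $f$ generates. Thus $V'\in\A_\kk$ and $df=0$. The image of $f$ in any quotient of $V'$ lying in $\T_\kk[-1]$ is then zero, so such a quotient vanishes. Hence $V'\in\F_\kk$.

We may therefore restrict to the locus where $d$ is surjective. There (M3) replaces $X'$ by the space of generating pairs $(V',f)$ with
\[
f\in\bigoplus_i\Hom(\C^{v_i},H^0K_i^\bullet).
\]
Let $U'$ be its open subset where all components of $f$ are isomorphisms. Then $U'$ is a $G$-torsor over an open substack of the stack of representations of $Q_\kk$.

Fix $V\in\F_\kk$ of class $v$. In both $X$ and $X'$, consider the critical points which are extensions of $s_\infty$ by $V$. The map $h$ matches these two sets. Each is the image of a non-empty $G$-invariant open subset of the space of framings, so each has a unique dense $G$-orbit. This orbit consists of the framings which are isomorphisms.

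It follows that $h$ matches the nilpotent critical points of $U$ with those of $U'$. It also follows that those of $[U'/G]$ are exactly the objects of $\F_\kk$ of class $v$. Restricting \eqref{eq_chain} and using (M2), we get
\[
\mathsf F(v)=\MF([U/G])\simeq\MF([U'/G])\simeq\mathsf F'(v).
\]

\subsubsection{The decompositions}
Stratify $R(v)$ by the class $u$ of the $\T^\theta$-torsion part. This part is the unique subrepresentation on which $\theta$ is largest. So each stratum is closed in the complement of those with larger $\theta(u)$.

Since $\Hom(\T^\theta,\F^\theta)=0$, the stratum modulo $G_v$ is the smooth stack of extensions of an object of $\F^\theta$ by an object of $\T^\theta$. Consider the one-parameter subgroup which scales the torsion part. The stratum is the $G_v$-sweep of its attracting locus, and all normal weights have the opposite sign.

Thus we have a Kempf--Ness stratification, whose centres are the products of the stacks for $\T^\theta$ and $\F^\theta$. By \cite[Theorem 2.10 and Amplification 2.11]{HL}, the derived category of $[R(v)/G_v]$ has a semiorthogonal decomposition into the fixed-weight parts of the derived categories of the centres.

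This decomposition is linear over $S_v$. Hence (M1) and Lemma \ref{lem_TS} give the decomposition of $\mathsf H_J(v)$. For $\mathsf H_{J_\kk}(v)$, use $(Q_\kk,\eta)$, scale the torsion-free part instead, and substitute $\mathsf F$ for $\mathsf F'$. \qed

\subsection{Exchange relation}
Let $(Q,W)$ be any QP without a loop at $k$. Put $a_j=Q(j,k)$ and $b_j=Q(k,j)$, and write $Z^\lambda=\prod_jZ_j^{\lambda_j}$. A point of $H((a_j);v)$ is a representation $V$ with a generating element $f\in V_{\rm in}$.

Let $N(v)$ be the zero locus of the section $\alpha(f)$ of $V_k$. If $v\ne0$ then $f\ne0$, and varying $\alpha$ shows that the section is transverse to zero. So $N(v)$ is smooth and projective over $S_v$. Put $Z_N=\sum_v[\MF(N(v))]y^v$.

\begin{prop}\label{prop_exchange}
$Z_k\,Z_N=Z^{(a_j)}+y_k\,Z^{(b_j)}$.
\end{prop}
\begin{proof}
We argue as for the multiplication formula of \cite{CC}. By Lemma \ref{lem_int}, we may compute with classes of varieties over the $S_v$ and put $\mathbb L=1$.

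First, stratify $H(\lambda+\lambda';v)$ by the class $u$ of the subrepresentation $V'$ generated by the first group of framing vectors. The stratum maps to $H(\lambda;u)\times H(\lambda';v-u)$ by $V\mapsto(V',V'')$, where $V''=V/V'$. This map is compatible with semisimplification.

Choose splittings $V_i=V_i'\oplus V_i''$. A point of the fibre is given by the off-diagonal blocks $c$ of the arrows and the $V'$-components $f'$ of the second group of framing vectors. These data are taken modulo translations by $\bigoplus\Hom(V_i'',V_i')$, which acts freely because $V''$ is cyclic. So the stratum is a torsor under a vector bundle. This gives
\begin{equation}\label{eq_mult}
\sum_v[\MF(H(\lambda;v))]\,y^v=Z^\lambda.
\end{equation}

Next, stratify $H((a_j);v)$ by the class $u$ of the subrepresentation $V'$ generated by $q=\alpha(f)$. The stratum maps to $H(k;u)\times N(v-u)$. Its fibre over $((V',q),(V'',f''))$ is described as above, subject to the equation
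\[
\alpha(f')+\sum_\alpha c_\alpha(f''_\alpha)=q\quad\text{in }V_k'.
\]
If $V''\ne0$, then $f''\ne0$ and the left side is surjective as a function of $(c,f')$. If $V''=0$, the equation is solvable exactly when $q\in\operatorname{im}\alpha$. In that case $\alpha$ is surjective, since $V'_k=\C q+\operatorname{im}\alpha$.

Thus each stratum is a torsor under a vector bundle over its image. The only points missed are the $(V',q)\in H(k;v)$ with $q\notin\operatorname{im}\alpha$.

For such a point $V'_k=\C q\oplus\operatorname{im}\alpha$. Replacing $V'_k$ by $\operatorname{im}\alpha$ gives a subrepresentation with quotient $s_k$, generated by $\beta(q)$. This identifies the missed locus with $H((b_j);v-e_k)$, compatibly with semisimplification. By \eqref{eq_mult} we obtain $Z^{(a_j)}=Z_kZ_N-y_kZ^{(b_j)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_trans}}
\subsubsection{Length one}
Let $\kk=(k)$ and $c=e_k$. Primes refer to $(Q^\pre,W^\pre)$ and to the basis \eqref{eq_basis} with sign $+$. By Lemma \ref{lem_red}, the series $Z'_i$ are those of $\mu_k(Q,W)$. We show that
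\begin{equation}\label{eq_one}
E_c^{-1}\circ\DT=\DT'\circ E_{-c}^{-1}
\end{equation}
by evaluating both sides on each $x_i$.

For the framing by one arrow $\infty\to i$, put $Z_i^-=\sum_v[\MF(X^-(v))]y^v$. In Proposition \ref{prop_flip} we have $a-b=\delta_{ik}+B(v,c)$. For either sign of this number, the proposition gives $x_iZ_i=E_c(x_iZ_i^-)$. So the left side of \eqref{eq_one} sends $x_i$ to $x_iZ_i^-$.

Let $i\ne k$. Then $Z_i^-=Z_i'$ by Proposition \ref{prop_dual}. Also $x_i=x_i'$ is fixed by $E_{-c}$, so the two sides agree.

Let $i=k$, and call the framing arrow $f$. The premutation has framing arrows $[\beta f]$ and $f^*$, and the extra term $\sum_\beta[\beta f]f^*\beta^*$ in its potential. Apply (M3) with $f^*$ as the fibre coordinate. The zero locus is the space $N$ for $Q^\pre$. At a critical point $f^*\beta^*=0$ and $\beta^*$ is surjective, so $f^*=0$ and the supports match. Hence $Z_k^-=Z_N'$.

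On the other hand, $x_k=(x'_k)^{-1}\prod_j(x'_j)^{b_j}$ and $E_{-c}^{-1}(x_k)=x_k(1+y_k')$. Therefore
\[
\DT'\bigl(E_{-c}^{-1}(x_k)\bigr)=x_k\,\frac{(Z')^{(b_j)}+y_k'\,(Z')^{(a_j)}}{Z'_k}.
\]
By Proposition \ref{prop_exchange} for $Q^\pre$, this is $x_kZ_N'$. This proves \eqref{eq_one}.

\subsubsection{General length}
Let $\DT_s$ be the automorphism for the QP after $s$ steps. Put
\[
R_s=\Ad_{\T_s}^{-1}\DT_0\in\GG(C_0),\qquad R_s'=\DT_s\Ad_{\T_s[-1]}^{-1}\in\GG(C_s).
\]
Clearly $R_0=R_0'$.

A step with sign $-$ is the inverse of a step with sign $+$. So we can label two consecutive stages $p$ and $q$ in such a way that $q$ arises from $p$ by a step with sign $+$ at a class $c\in C_0\cap C_p$. Then
\[
\Ad_{\T_q}=\Ad_{\T_p}E_c,\qquad\Ad_{\T_q[-1]}=\Ad_{\T_p[-1]}E_{-c}.
\]
The first equation gives $R_q=E_c^{-1}R_p$ in $\GG(C_0)$. The second, together with \eqref{eq_support}, shows that $\Ad_{\T_p[-1]}\in\GG(C_p\cap C_q)$.

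We may therefore multiply \eqref{eq_one} on the right by $\Ad_{\T_p[-1]}^{-1}$ inside this group. This gives $R_q'=E_c^{-1}R_p'$ in $\GG(C_p)$. Since $E_c\in\GG(C_0\cap C_p)$, we have $R_p=R_p'$ if and only if $R_q=R_q'$. The theorem follows by induction. \qed

\section{Applications for numerical invariants}\label{sec_num}
Assume now, as in \cite{N}, that $W$ is finite and that $J$ is the non-complete Jacobi algebra. Assume also that $(Q,W)$ is successively f-mutatable, so that each trivial summand splits off by an isomorphism of non-complete path algebras.

For a regular function $w$ on a smooth variety $Y$, redefine $\MF(Y,w)$ to be the sum, over all $t\in\C$, of the categories of $w-t$ with no support condition. Lemma \ref{lem_TS} holds for these categories \cite{Pr,LS}, and we define $\K$ with them.

The proofs of Theorems \ref{thm_B} and \ref{thm_trans} then apply with the completions and the checks of nilpotency omitted. They remove trivial summands only from the unframed premutations, which is what f-mutatability provides.

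\begin{prop}
In this setting there are ring homomorphisms $\chi_\pm\colon\K\to\Z$ with
\[
\chi_+[\MF(Y,w)]=e(\Crit\,w),\qquad
\chi_-[\MF(Y,w)]=(-1)^{\dim Y}e(\Crit\,w,\nu),
\]
where $\nu$ is the Behrend function.
\end{prop}
\begin{proof}
By \cite[Theorem 1.1]{E2}, periodic cyclic homology with its canonical connection determines the $\Z/2$-graded vanishing cohomology and its monodromy $T$. We normalize the grading so that $w=0$ gives $H^*(Y)$. Both data are additive in semiorthogonal decompositions. Let $\chi_-$ and $\chi_+$ be the supertraces of $1$ and $T$.

Each is the integral, with respect to the Euler characteristic, of its local version. At a critical point with Milnor fibre $F$, the local terms are
\[
1-e(F)=(-1)^{\dim Y}\nu\quad\text{and}\quad 1-\Lambda(T|F).
\]
The Lefschetz number $\Lambda(T|F)$ vanishes by A'Campo's theorem \cite{AC}. This proves the two formulas, and their right sides are multiplicative.
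\end{proof}

Applying $\chi_+$ to Theorem \ref{thm_trans} gives the unweighted case of \cite[Theorem 0.1]{N}.

For the weighted case, put $q(v)=\sum v_i^2-\sum Q(i,j)v_iv_j$. Then $\dim H(i;v)=v_i-q(v)$. So $\chi_-[\mathsf{DT}_J(i;v)]$ is $(-1)^{q(v)}$ times Nagao's invariant $\mathrm{DT}_{J,-}(i;v)$.

By \eqref{eq_basis}, the function $q$ modulo $2$ on $L$ is unchanged by mutation. The map $y^v\mapsto(-1)^{q(v)}y_-^v$ is an isomorphism onto the sign-twisted torus of \cite{N}. Applying $\chi_-$ and this isomorphism to Theorem \ref{thm_trans} gives the weighted case.

\begin{thebibliography}{DWZ2}
\bibitem[AC]{AC} N. A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973).
\bibitem[BPZ]{BPZ} F. Benini, D. Park and P. Zhao, \emph{Cluster algebras from dualities of 2d $\mathcal N=(2,2)$ quiver gauge theories}, Comm. Math. Phys. 340 (2015).
\bibitem[Bi]{Bi} F. Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).
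\bibitem[CC]{CC} P. Caldero and F. Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. 81 (2006).
\bibitem[Da]{Da} B. Davison, \emph{Positivity for quantum cluster algebras}, Ann. of Math. 187 (2018).
\bibitem[DWZ1]{DWZ1} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations I}, Selecta Math. 14 (2008).
\bibitem[DWZ2]{DWZ2} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II}, J. Amer. Math. Soc. 23 (2010).
\bibitem[DS]{DS} W. Donovan and E. Segal, \emph{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math. 150 (2014).
\bibitem[E1]{E1} A. Efimov, \emph{Quantum cluster variables via vanishing cycles}, arXiv:1112.3601.
\bibitem[E2]{E2} A. Efimov, \emph{Cyclic homology of categories of matrix factorizations}, Int. Math. Res. Not. (2018).
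\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).
\bibitem[Hi]{Hi} Y. Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. 153 (2017).
\bibitem[HK]{HK} Z. Hua and B. Keller, \emph{Quivers with analytic potentials}, arXiv:1909.13517.
\bibitem[J]{J} Q. Jiang, \emph{Derived categories of derived Grassmannians}, arXiv:2307.02456.
\bibitem[KY]{KY} B. Keller and D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).
\bibitem[KS1]{KS1} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem[KS2]{KS2} M. Kontsevich and Y. Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, arXiv:1006.2706.
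\bibitem[LS]{LS} V. Lunts and O. Schn\"urer, \emph{Matrix factorizations and motivic measures}, J. Noncommut. Geom. 10 (2016).
\bibitem[MR]{MR} S. Meinhardt and M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019).
\bibitem[Mo]{Mo} L. Mou, \emph{Scattering diagrams of quivers with potentials and mutations}, arXiv:1910.13714.
\bibitem[N]{N} K. Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, arXiv:1002.4884.
\bibitem[NZ]{NZ} T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012).
\bibitem[Ne]{Ne} A. Negu\c t, \emph{Reflection functors for non-simply-laced quiver varieties}, arXiv:2610.30065.
\bibitem[O1]{O1} D. Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006).
\bibitem[O2]{O2} D. Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. 226 (2011).
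\bibitem[Pa]{Pa} T. P\u adurariu, \emph{Categorical and K-theoretic Hall algebras for quivers with potential}, arXiv:2107.13642.
\bibitem[Pl]{Pl} P.-G. Plamondon, \emph{Cluster algebras via cluster categories with infinite-dimensional morphism spaces}, Compos. Math. 147 (2011).
\bibitem[Pr]{Pr} A. Preygel, \emph{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.
\bibitem[T1]{T1} Y. Toda, \emph{Categorical wall-crossing formula for Donaldson--Thomas theory on the resolved conifold}, arXiv:2109.07064.
\bibitem[T2]{T2} Y. Toda, \emph{Derived categories of Quot schemes of locally free quotients via categorified Hall products}, arXiv:2110.02469.
\end{thebibliography}
\end{document}
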